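\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{Subfactors from conformal field theory\\ with bounded central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The double of the Haagerup subfactor has recently been realized by a unitary chiral conformal field theory of central charge $8$. The Haagerup category is also now known to belong to an infinite family. We prove that the family cannot be realized with bounded central charge: for every $c$, only finitely many cyclic Haagerup--Izumi categories have a double which comes from a unitary rational vertex operator algebra of central charge at most $c$. Similar bounds hold for near-group and other quadratic categories. They follow from a theorem of Jordan type on extensions with two sectors.
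\end{abstract}

\tableofcontents

\section{Introduction}

V.~Jones asked whether every finite depth subfactor comes from conformal field theory (CFT). In categorical terms, is the double $Z(\C)$ of every unitary fusion category $\C$ the representation category of a rational chiral CFT? F.~Xu \cite{Xu} treats this as part of a reconstruction program, and finds the $3^{\Z_2\times\Z_2}$ subfactor in a conformal inclusion. He asks whether the program has obstructions, and whether holomorphic theories of central charge above $24$ give further subfactors.

Reconstruction is known for twisted doubles of groups \cite{EG2} and for Tambara--Yamagami categories (cf.\ \cite{Bi2,EG2}). D.~Evans and T.~Gannon predicted that the double of the Haagerup subfactor occurs at central charge $8$ \cite{EG1}. Such a theory was recently found by T.-C.~Huang \cite{Hu1}; see also \cite{Ar,DJX} and the construction of X.~Jiao discussed in \cite{DJX}. Meanwhile Haagerup--Izumi categories have been constructed for all cyclic groups of odd order, by Huang \cite{Hu2} and by Gannon, Schopieray and Yadav, and there are twisted families as well \cite{SWY}. Evans and Riesen \cite{ER} realize centers in all odd orders by regular vertex operator algebras, but with the negative spherical structure, so not unitarily.

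It is natural to ask whether the unitary construction extends to the whole family at central charge $8$, or at some other fixed central charge. We show that it does not.

Call a fusion category $\C$ \emph{quadratic} over an abelian group $G$ of invertible objects if its simple objects outside $G$ form one double coset $G\rho G$. The objects of $G$ span a subcategory $\Vect_G^\omega$. We assume that $Z(\Vect_G^\omega)$ is pointed, which holds if $G$ is cyclic or $\omega$ is trivial. Put
\[
G_\rho=\{gh:\ g,h\in G,\ g\rho h\cong\rho\}.
\]
This is a subgroup of $G$. A \emph{theory} will mean a completely unitary rational vertex operator algebra, as in Section \ref{s:theories}.

\begin{theorem}\label{main}
For every $c$ there is a number $N(c)$ with the following property. Let $\C$ be quadratic over $G$, with $\operatorname{FPdim}\C>2|G|$. If $Z(\C)$ is braided equivalent to the representation category of a theory of central charge at most $c$, then $|G_\rho|\le N(c)$.
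\end{theorem}

\begin{corollary}\label{cor}
Let $\C$ be quadratic over $G$, with one of the following sets of fusion rules:
\begin{align*}
\text{(near-group)}\quad &g\rho=\rho g=\rho,\qquad \rho^2=\textstyle\sum_g g+m\rho,\quad m\ge1;\\
\text{(Haagerup--Izumi)}\quad &g\rho=\rho g^{-1},\qquad \rho^2=1+\textstyle\sum_g g\rho,\quad\text{the $g\rho$ distinct}.
\end{align*}
If $Z(\C)$ comes from a theory of central charge at most $c$, then $|G|$ is bounded in terms of $c$ alone. In particular only finitely many such Haagerup--Izumi categories are realized with central charge at most $c$.
\end{corollary}

Thus the Haagerup theory at central charge $8$ is one of finitely many of its kind. The holomorphic theories of central charge $24$ used in \cite{Xu} also give only finitely many. If reconstruction holds for an infinite family of these subfactors, the central charges must tend to infinity. We know of no earlier bound of this kind for these families. Theorem \ref{two} is a more general statement, which is not restricted to doubles.

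The model is Jordan's theorem on finite linear groups. A large abelian symmetry group has many elements near the identity, and these are generated by currents. The $S$-matrix then forces a certain subalgebra to contain half of all states at high temperature. The main step is to show that such a subalgebra is the fixed point algebra of an involution. This is impossible when $\operatorname{FPdim}\C>2|G|$.

We do not decide the reconstruction conjecture itself, and we do not compute $N(c)$. The proof uses vertex operator algebras, so it applies to those conformal nets which are generated by a theory.

Section \ref{s:basics} sets up the basics. Sections \ref{s:light} and \ref{s:half} contain the two halves of the argument, and Section \ref{s:proofs} combines them.

\section{Basics of unitary rational conformal field theory}\label{s:basics}

\subsection{Theories}\label{s:theories}

A \emph{theory} is a simple unitary vertex operator algebra $V$ of CFT type which is rational, $C_2$-cofinite and completely unitary in the sense of \cite{Gui}. By \cite{OA} the last condition follows from the others, and $V$ generates a completely rational conformal net with the same representation category. We will not use this result.

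The vacuum is $\Omega$. For homogeneous $a$, the mode $a_r=a_{(r+\operatorname{wt}a-1)}$ lowers weights by $r$. A quasi-primary vector $a$ is \emph{Hermitian} if $a_r^*=a_{-r}$. The Hermitian vectors form a real form of the space of quasi-primaries \cite{CKLW}. Vectors of weight one are called \emph{currents}. We use the following known facts.

\medskip\noindent
{\bf A.} $\Rep V$ is a unitary modular category. Irreducible modules are unitary, and $V$ is the only one with a vector of weight $0$. The characters $\chi_M(\tau)=\Tr_M e^{2\pi i\tau(L_0-c/24)}$ satisfy
\[
\chi_M(i/s)=\sum_{M'}S_{MM'}\chi_{M'}(is),\qquad S_{VM}=d(M)/\sqrt{\dim\Rep V},
\]
where $S$ is the categorical $S$-matrix. If the zero mode of a vector of $L_{[0]}$-weight $k$ is inserted in the traces, the same formula holds with a factor $(is)^k$ on the right \cite{Zhu,YZH}.

\medskip\noindent
{\bf B.} A connected \'etale algebra in $\Rep U$ is a theory $V$ which contains $U$ as a unitary subalgebra with the same conformal vector. We call $V$ an \emph{extension} of $U$. The category $\Rep V$ consists of the local modules of the algebra. One has $\dim\Rep U=d_U(V)^2\dim\Rep V$ and $d_U(M)=d_U(V)d_V(M)$ \cite{HKL,Gui,CGGH}. Lattice vertex operator algebras are theories, and so are tensor products of theories.

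\medskip\noindent
{\bf C.} Let $\mathcal Y$ be an intertwining operator defined on two irreducible modules. If $\mathcal Y(a,z)v=0$ for some nonzero $a$ and $v$, then $\mathcal Y=0$ \cite[Prop.~11.9]{DL}.

\medskip
For an extension $U\subset V$, let $E$ be the orthogonal projection onto $U$ and let $F=1-E$. The space $FV$ is a $U$-module. By skew symmetry,
\begin{equation}\label{block}
Ea_rE=0\qquad(a\in FV).
\end{equation}

\subsection{Pointed theories and spectral flow}

A theory $V$ is \emph{pointed} if all its irreducible modules are invertible. We write them as $V^x$, where $x$ runs over a finite abelian group $D$, and we write $h_x$ and $\chi_x$ for their lowest weights and characters. The form $b(x,y)=h_{x+y}-h_x-h_y \bmod\Z$ is nondegenerate. We have $S_{xy}=|D|^{-1/2}e^{-2\pi i b(x,y)}$ and $\chi_{-x}=\chi_x$. For $s>0$ define a probability measure on $D$ by
\[
\nu_s(x)=\chi_x(is)\Big/\sum_y\chi_y(is).
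\]

Let $\Gamma$ be the group of Hermitian currents $J$, central in the Lie algebra $V_1$, for which $J_0$ has integer eigenvalues on $V$. Li's spectral flow \cite{Li} gives a homomorphism $J\mapsto x(J)$ from $\Gamma$ to $D$. The module $V^{y+x(J)}$ can be realized on the space $V^y$, with $L_0$ replaced by $L_0+J_0+\frac12\|J\|^2$, and with $K_r$ replaced by $K_r+\lan J,K\ran\delta_{r,0}$ for $K\in V_1$. In particular
\[
h_{x(J)}\equiv\tfrac12\|J\|^2,\qquad b(x(J),x(J'))\equiv\lan J,J'\ran\pmod\Z .
\]

\begin{lemma}\label{flow}
(1) Let $J\in\Gamma$ and $\|J\|^2\le 1/6$. Then $J_0=0$ on $V_{\le2}$. The module $V^{x(J)}$ has lowest weight $h=\frac12\|J\|^2$, and its subspaces of weights $h$ and $h+1$ have dimensions $1$ and $\dim V_1$.

(2) Suppose that $V^x$ has lowest weight $h$, with lowest weight space $\mathbb Cv$, and that its subspace of weight $h+1$ has dimension at most $\dim V_1$. Then $x=x(J)$ for some $J\in\Gamma$ with $\|J\|^2=2h$.
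\end{lemma}

\begin{proof}
(1) By unitarity, a vector of weight $k$ and $J_0$-eigenvalue $m\ne0$ has $k\ge m^2/(2\|J\|^2)\ge3m^2$. So $k\ge3$ and $k+m\ge2$.

(2) The algebra $V_1$ acts on $v$ by a character $K_0v=\lan J,K\ran v$, where $J$ is Hermitian and central. For Hermitian $K'$ we have $K'_1K_{-1}v=\lan K',K\ran v$. Hence $K\mapsto K_{-1}v$ is injective, and so it maps onto the subspace of weight $h+1$. Since $K'_1L_{-1}v=K'_0v$, we get $L_{-1}v=J_{-1}v$. Applying $L_1$ gives $2h=\|J\|^2$.

Each eigenvalue $m$ of $J_0$ on $V$ has an eigenvector $a$ killed by all $J_r$ with $r>0$. For such $a$,
\[
(L_{-1}-J_{-1})Y(a,z)v=(\partial_z-m/z)Y(a,z)v .
\]
By {\bf C} the series $Y(a,z)v$ is nonzero. If $z^n$ is its lowest power, then comparing coefficients of $z^{n-1}$ gives $m=n\in\Z$. So $J\in\Gamma$. In $V^{x-x(J)}$ the vector $v$ has weight $0$, and therefore $x=x(J)$.
\end{proof}

\subsection{Vectors of weight two}

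Let $\mathcal Q$ be the real Hilbert space of Hermitian vectors of weight two. For $a\in\mathcal Q$, skew symmetry gives $a_{(2)}a=0$ and $a_{(0)}a=\frac12L_{-1}a_{(1)}a$. Hence $a_{(1)}a\in\mathcal Q$ and
\begin{equation}\label{comm}
[a_m,a_{-m}]=m\,(a_{(1)}a)_0+\tfrac16(m^3-m)\|a\|^2 .
\end{equation}
The next lemma uses the familiar relation between Virasoro vectors and critical points of the cubic form (cf.\ \cite{Mi}).

\begin{lemma}\label{griess}
$\|a_{(1)}a\|\le4\|a\|^2$ for all $a\in\mathcal Q$.
\end{lemma}

\begin{proof}
The trilinear form $\lan a,a'_{(1)}a''\ran$ on $\mathcal Q$ is symmetric. So its norm $\lambda$ is attained on the diagonal, at a unit vector $a$ with $a_{(1)}a=\lambda a$. If $\lambda>0$, then $2a/\lambda$ generates a unitary Virasoro algebra of central charge $8/\lambda^2$. This is at least $1/2$ by \cite{FQS}, so $\lambda\le4$.
\end{proof}

\subsection{Extensions with two sectors}\label{s:two}

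\begin{definition}
A \emph{two-sector extension} is an extension $U\subset V$ such that $V$ is pointed and $P=FV$ is an irreducible $U$-module with $d=d(P)>1$. We let $H\subset D$ be the set of $x$ for which $V^x$ is reducible as a $U$-module.
\end{definition}

An example is the inclusion $\mathcal A_1\subset\mathcal A_{Spin(24)_1}$ of \cite{Xu}. In the rest of this subsection $U\subset V$ is a two-sector extension.

\begin{lemma}\label{rel}
There is a subgroup $R\subset D\times D$, invariant under the flip, such that
\[
\dim\Hom_U(V^x,V^y)=\delta_{x,y}+1_R(x,y).
\]
\end{lemma}

\begin{proof}
We work in the fusion category of $V$-bimodules in $\Rep U$, and write its product by juxtaposition. The free bimodule $\gamma=V\otimes V$ is self-dual. It has dimension $1+d$, and $\End(\gamma)\cong\Hom_U(V,V)$ has dimension two. So $\gamma=1\oplus X$ with $X$ simple of dimension $d>1$. Each $V^x$ is an invertible bimodule $\alpha_x$. By Frobenius reciprocity,
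\[
\Hom_U(V^x,V^y)\cong\Hom(\gamma\alpha_x\gamma,\alpha_y)\cong\Hom(\alpha_x\oplus X\alpha_x,\ \alpha_y\oplus\alpha_yX).
\]
So the formula holds with $R=\{(x,y):X\alpha_x\cong\alpha_yX\}$, which is a subgroup. The left side of the formula is symmetric in $x$ and $y$.
\end{proof}

Thus $H=\{x:(x,x)\in R\}$ is a subgroup of $D$. Let $H^+\supset H$ be the projection of $R$ to the first factor.

\begin{lemma}\label{share}
For every $s>0$,
\[
\frac{\chi_U(i/s)}{\chi_V(i/s)}\ \ge\ \max\Big\{\frac{1-\nu_s(H)}2,\ 1-\nu_s(H^+)\Big\}.
\]
\end{lemma}

\begin{proof}
Let $x\notin H$. There is at most one $y\ne x$ with $V^y\cong V^x$ over $U$. Indeed, if $y$ and $y'$ were two of them, then
\[
(y,y)=(x,y)-(x,y')+(y,y')\in R,
\]
and $V^y$ would be reducible. If $x\notin H^+$, there is no such $y$.

By {\bf B}, the irreducible $U$-module $V^x$ has dimension $1+d$, and $\dim\Rep U=(1+d)^2|D|$. So $\chi_x(is)$ has coefficient $|D|^{-1/2}$ in the expansion of $\chi_U(i/s)$ given by {\bf A}. All terms of that expansion are positive. Now compare it with $\chi_V(i/s)=|D|^{-1/2}\sum_x\chi_x(is)$.
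\end{proof}

\section{Sectors of small conformal weight}\label{s:light}

\subsection{A bound on the number of states}

A theory is \emph{holomorphic} if it has only one irreducible module. Its central charge is then a multiple of $8$.

\begin{lemma}\label{cardy}
If $B$ is holomorphic of central charge $c$, then $\dim B_k\le k\,e^{2\pi\sqrt{ck/3}}$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $t_k$ be the dimension of the space of quasi-primaries of weight $k$. Then $\dim B_k=t_1+\dots+t_k$, so it is enough to prove $t_k\le e^{2\pi\sqrt{ck/3}}$.

By \cite{BDM}, $B^{\otimes n}$ has a module twisted by the cyclic permutation, whose underlying space is $B$. In it, $B_j$ lies at level $j/n$ above the lowest weight vector $v=\Omega$. Let $a\ne0$ be a quasi-primary of weight $m\ge1$ in $B^{\otimes n}$ which is an eigenvector of the permutation, and let $a^*$ be the adjoint field. The modes $a_{-r}$ are indexed by a coset of $\Z$. The twisted commutator formula gives
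\[
[a^*_r,a_{-r}]v=\sum_{j=0}^{2m-1}\binom{r+m-1}{j}(a^*_{(j)}a)_0\,v .
\]
Since $a^*_{(2m-1)}a=\|a\|^2\Omega$, the right side is $v$ times a polynomial in $r$ of degree exactly $2m-1$. Also $a^*_rv=0$ for $r>0$. Hence $a_{-r}v\neq0$ for at least one of the $2m$ indices $r\in(0,2m]$.

Different eigenvalues of the permutation use different cosets of $\Z$. So $a\mapsto(a_{-r}v)_{0<r\le2m}$ is injective on all quasi-primaries of weight $m$. Taking $m=nk$, we get
\[
t_k^{\,n}\le\dim B_{\le2n^2k}\le e^{2nk\beta}\Tr_Be^{-\beta L_0/n}\qquad(\beta>0).
\]
By modular invariance, $\log\Tr_Be^{-\beta L_0/n}=n\pi^2c/6\beta+o(1)$ as $n\to\infty$. Therefore $\log t_k\le2k\beta+\pi^2c/6\beta$. Now minimize over $\beta$.
\end{proof}

\subsection{Symmetries near the identity}

Let $V$ be pointed. A subgroup $\Lambda\subset D$ is \emph{Lagrangian} if $h_\ell\in\Z$ for all $\ell\in\Lambda$ and $|\Lambda|^2=|D|$. For $0<\delta\le1/20$ put
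\[
\Sigma_\delta=\{x(J):\ J\in\Gamma,\ \|J\|\le\delta\}\subset D .
\]

\begin{proposition}\label{many}
Given $c$ and $\delta$, there is $\kappa>0$ with the following property. If $V$ is pointed of central charge at most $c$, and $\Lambda\subset D$ is Lagrangian, then $\Sigma_\delta$ meets at least $\kappa|\Lambda|$ cosets of $\Lambda$.
\end{proposition}

\begin{proof}
The extension $B=\bigoplus_{\ell\in\Lambda}V^\ell$ is holomorphic. The group $D/\Lambda$ has order $|\Lambda|$. It acts unitarily on $B$, with $g_x=e^{2\pi ib(x,\ell)}$ on $V^\ell$. The induced module $B^x=\bigoplus_\ell V^{x+\ell}$ is a twisted $B$-module, on which the modes of $V^\ell$ raise weights by elements of $b(x,\ell)+\Z$ (cf.\ \cite{Mc}). By {\bf A},
\begin{equation}\label{twisted}
\sum_{\ell\in\Lambda}\chi_{x+\ell}(is)=\Tr_B\big(g_x^{-1}e^{-2\pi(L_0-c_B/24)/s}\big),
\end{equation}
where $c_B\le c$ is the central charge of $B$.

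\emph{Claim.} There are $k\ge1$ and $0<\epsilon<1/2$, depending only on $c$ and $\delta$, such that the following holds whenever $\|g_x-1\|\le\epsilon$ on $B_{\le k}$. The part of $B^x$ of weight at most $1/2$ is one-dimensional, and its weight is at most $\delta^2/2$. The part with weights in $(1/2,3/2)$ has dimension $\dim B_1$.

Otherwise take a sequence of counterexamples with $k\to\infty$ and $\epsilon\to0$. By Lemma \ref{cardy} we may assume that $c_B$ is constant and that each $\dim B_j$ is eventually a constant $n_j$. By the same lemma, for every $s$ the right side of \eqref{twisted} converges to $\lim\chi_B(i/s)=\lim\chi_B(is)$. So the Laplace transforms of the counting measures of $L_0$ on $B^x$ converge pointwise to that of $\sum_jn_j\delta_j$. By the continuity theorem, the masses of $[0,\delta^2/2]$, $[0,1/2]$ and $(1/2,3/2)$ converge to $1$, $1$ and $n_1$. These masses are integers, so the claim follows.

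The unitary group of $B_{\le k}$ can be covered by a number of sets of diameter $\epsilon$ which is bounded in terms of $c$ and $\delta$. Call this bound $1/\kappa$. By the pigeonhole principle, at least $\kappa|\Lambda|$ elements of $D/\Lambda$ satisfy the hypothesis of the claim. Take one of them. Choose its representative $x$ so that the lowest vector $v$ of $B^x$ lies in $V^x$, and let $h\le\delta^2/2$ be the weight of $v$. It remains to show that $x\in\Sigma_\delta$.

Let $\ell\ne0$, and let $a\in V^\ell$ be a nonzero current of $B$. As $\epsilon<1/2$, we have $b(x,\ell)\equiv r$ with $|r|<1/12$. For $t\in r+\Z$,
\[
[a^*_t,a_{-t}]=t\|a\|^2+(a^*_{(0)}a)_0 .
\]
The vectors $a_{-r}v$ and $a^*_rv$ have weight below $1/2$ and lie in summands other than $V^x$, so they vanish. Also $a^*_{r+1}v=0$. Comparing $t=r$ with $t=r+1$ gives $a^*_{r+1}a_{-r-1}v=\|a\|^2v$. So $a\mapsto a_{-r-1}v$ embeds $V^\ell\cap B_1$ in the part of $V^{x+\ell}$ with weights in $(1/2,3/2)$.

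Sum over $\ell\neq0$ and use the claim. It follows that the subspace of weight $h+1$ in $V^x$ has dimension at most $\dim V_1$. Lemma \ref{flow}(2) gives $x\in\Sigma_\delta$.
\end{proof}

\subsection{Distribution among cosets}

\begin{lemma}\label{cosets}
Let $V$ be pointed, and let $A\subset D$ be any subgroup.

(1) Each coset of $A$ contains at most $2|A|^{1/2}$ elements of $\Sigma_\delta$.

(2) If $\Sigma_\delta$ meets $m$ cosets of $A$, then $\nu_s(A)\le1/m+\delta\sqrt{\pi s}$.
\end{lemma}

\begin{proof}
(1) Translating by one of these elements, we get a subset $Y\subset A$ whose members have the form $x(J)$ with $\|J\|\le2\delta\le1/10$. Let $A_0$ be the radical of $b$ on $A$. If $x(J),x(J')\in Y$ differ by an element of $A_0$, then $\|J-J'\|^2\in\Z$, so $J=J'$. Thus $Y$ embeds in $A/A_0$. The matrix $(e^{2\pi ib(x,y)})$ indexed by $A/A_0$ has norm $|A/A_0|^{1/2}$. Its entries indexed by $Y\times Y$ have real part at least $1/2$. Hence $|Y|^2/2\le|Y|\,|A|^{1/2}$.

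(2) Let $J\in\Gamma$ and $\|J\|\le\delta$. The Cauchy--Schwarz inequality on $V^y$ gives
\[
\sqrt{\chi_y(is)\chi_{y+x(J)}(is)}\ \ge\ e^{-\pi s\|J\|^2/2}\,\Tr_{V^y}\big(e^{-\pi sJ_0}e^{-2\pi s(L_0-c/24)}\big).
\]
Sum over $y$. Dual modules have opposite $J_0$-eigenvalues, so $e^{-\pi sJ_0}$ can be replaced by $\cosh(\pi sJ_0)\ge1$. We obtain
\[
\sum_y\sqrt{\nu_s(y)\nu_s(y+x(J))}\ge e^{-\pi s\delta^2/2}.
\]
By the usual comparison with Hellinger distance, $\nu_s$ and its translate by $x(J)$ differ on any set by at most $(1-e^{-\pi s\delta^2})^{1/2}\le\delta\sqrt{\pi s}$. So $m$ disjoint cosets each have measure at least $\nu_s(A)-\delta\sqrt{\pi s}$.
\end{proof}

\section{Subalgebras which contain half of the states}\label{s:half}

\subsection{An estimate at high temperature}

\begin{proposition}\label{thermal}
There are absolute constants $\beta>0$ and $0<\eta<1/3$ with the following property. Let $U\subset V$ be an extension, and let $K\in FV$ be a Hermitian current of norm one. Suppose that
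\[
p:=\frac{\Tr_Ue^{-\beta L_0}}{\Tr_Ve^{-\beta L_0}}\ \ge\ \frac12-\eta .
\]
Then $p\le2/3$ and $\|F(K_{-1}K)\|\le1/4$.
\end{proposition}

\begin{proof}
Consider any sequence of data $(U,V,K,\beta)$ with $\beta\to0$ and $\liminf p\ge1/2$. Put $\xi=F(K_{-1}K)$. It is enough to prove that $p\to1/2$ and $\|\xi\|\to0$.

Let $q=e^{-\beta}$ and $\varrho=q^{L_0}/\Tr_V q^{L_0}$. Write $\varphi(X)=\Tr(\varrho X)$ and $\|X\|_\varphi^2=\varphi(X^*X)$. The projections $E$ and $F$ commute with $\varrho$, and $\varphi(E)=p$. If $X$ lowers weights by $k$, then $\varphi(YX)=q^k\varphi(XY)$.

\emph{Step 1: the current.} The space $V$ is the tensor product of the Fock space of the modes $K_k$, $k\ne0$, with a space on which $K_0$ acts. The operator $\varrho$ factorizes accordingly. So $\varphi$ is quasi-free on these modes, and they are independent of $K_0$. The number operators $N_k=K_{-k}K_k/k$, $k\ge1$, are independent, with mean $n_k=q^k/(1-q^k)$ and variance $n_k(1+n_k)$.

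Let $W(u)=u/(e^u-1)$, with $W(0)=1$. We claim that
\begin{equation}\label{twopt}
\beta\,\varphi(K_{-k}K_k)\le W(\beta k)\qquad(k\in\Z).
\end{equation}
For $k\ne0$ this is an equality. For $k=0$, apply {\bf A} to $K_{[-1]}K=K_{-1}K-\frac1{12}\Omega$, which has $L_{[0]}$-weight two. In a trace its zero mode can be replaced by $K_0^2-\frac1{12}\mathcal E_2$, where $\mathcal E_2$ is the Eisenstein series with constant term $1$. Put $s=2\pi/\beta$ and use $\mathcal E_2(i/s)=-s^2\mathcal E_2(is)+6s/\pi$. This gives
\[
\varphi(K_0^2)=\frac1\beta-\frac{s^2}{\chi_V(i/s)}\sum_MS_{VM}\Tr_M\big(K_0^2e^{-2\pi s(L_0-c/24)}\big)\le\frac1\beta .
\]

\emph{Step 2: the block $Q_k=FK_kF$ is small.} By \eqref{block}, $EK_kE=0$. So for $k\ge1$,
\begin{align*}
\|Q_k\|_\varphi^2&=\varphi(FK_{-k}K_k)-\varphi(K_{-k}EK_k)\\
&=k\,\varphi(FN_k)-kq^k\varphi(E(N_k+1))\\
&=k\big[(1-2p)n_k-(1+q^k)C_k\big],
\end{align*}
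where $C_k=\varphi(EN_k)-pn_k$. The operators $N_k-n_k$ are mutually orthogonal. By Bessel's inequality,
\[
\sum_k\frac{C_k^2}{n_k(1+n_k)}\le\|E-p\|_\varphi^2\le\frac14 .
\]
We have $\beta^2\sum kn_k\to\pi^2/6$ and $\sum k^2n_k(1+n_k)=O(\beta^{-3})$. Therefore
\[
0\le\beta^2\sum_{k\ge1}\|Q_k\|_\varphi^2\le(1-2p)\Big(\frac{\pi^2}6+o(1)\Big)+O(\sqrt\beta).
\]
It follows that $p\to1/2$, and that the middle term tends to $0$.

For $g\in C_c(\R\setminus\{0\})$ put $K(g)=\beta\sum_kg(\beta k)K_k$ and $Q(g)=FK(g)F$. Distinct modes are orthogonal, and $\|Q_{-k}\|_\varphi^2=q^{-k}\|Q_k\|^2_\varphi$. Hence
\begin{equation}\label{Qsmall}
\|Q(g)\|_\varphi\to0\qquad\text{for each fixed }g .
\end{equation}

\emph{Step 3: products.} Every fixed word $X$ in $E$, $F$ and operators $K(g)$ has bounded norm $\|X\|_\varphi$. To see this, note that $\varrho^tK(g)\varrho^{-t}=K(e^{tu}g(u))$. Let $r$ be the even number of factors $K(g)$ in $X^*X$. Distribute $\varrho$ among these factors and apply H\"older's inequality for Schatten norms. This bounds $\varphi(X^*X)$ by a product of $r$ terms $\|K(g')\varrho^{1/r}\|_r$, with functions $g'$ independent of $\beta$. The $r$-th power of such a term is the expectation of a word without projections. It is bounded by Wick's theorem and \eqref{twopt}.

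Now let $g,h\in C_c(\R\setminus\{0\})$, and put $h'(u)=e^{-u}h(u)$. Then
\begin{align*}
\|Q(g)K(h)E\|_\varphi^2&=\varphi\big(K(h')EK(h)^*Q(g)^*Q(g)\big)\\
&\le\|Q(g)K(h)EK(h')^*\|_\varphi\,\|Q(g)\|_\varphi .
\end{align*}
Since $K(h)E=FK(h)E$, it follows from \eqref{Qsmall} that
\begin{equation}\label{prod}
\|FK(g)K(h)E\|_\varphi\to0 .
\end{equation}

\emph{Step 4: the field $\xi$.} Let $\Psi(u,v)$ be a bounded continuous function, supported in a strip $|u+v|\le\text{const}$ and vanishing on $u+v=0$. Put
\[
[\Psi]=\beta^2\sum_{k,l}\Psi(\beta k,\beta l)K_kK_l .
\]
Only commuting pairs $K_k,K_l$ occur in this sum, and different unordered pairs are orthogonal. By Wick's theorem and \eqref{twopt},
\begin{equation}\label{L2}
\limsup\|[\Psi]\|_\varphi^2\le2\iint|\Psi(u,v)|^2W(u)W(v)\,du\,dv .
\end{equation}
The integrand decays exponentially along the strip, so the Riemann sums converge.

Take $\Psi(u,v)=\phi(u+v)$ with $\phi\in C_c(\R\setminus\{0\})$. Then $[\Psi]=\beta^2\sum_m\phi(\beta m)(K_{-1}K)_m$. In the norm on the right of \eqref{L2}, we can approximate $\Psi$ by finite sums of products $g(u)h(v)$ which vanish on $u+v=0$, with $g,h\in C_c(\R\setminus\{0\})$. Since $\|FXE\|_\varphi\le\|X\|_\varphi$, it follows from \eqref{prod} and \eqref{L2} that $\|F[\Psi]E\|_\varphi\to0$.

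By \eqref{block}, $F(K_{-1}K)_mE=\xi_mE$. Writing $G_m=\|\xi_mE\|_\varphi^2$, we conclude that
\begin{equation}\label{Gsmall}
\beta^4\sum_{1\le\beta|m|\le4}G_m\to0 .
\end{equation}

\emph{Step 5.} The vector $\xi$ lies in $\mathcal Q$. So \eqref{comm} gives
\[
G_{-m}-G_m=\varphi(E[\xi_m,\xi_{-m}])=\lambda m+\tfrac16p\|\xi\|^2m^3,
\]
with $\lambda$ independent of $m$. Eliminate $\lambda$ between $m$ and $2m$. This gives
\[
p\|\xi\|^2m^3=G_{-2m}-G_{2m}-2G_{-m}+2G_m\le G_{-2m}+2G_m .
\]
Multiply by $\beta^4$ and sum over $1\le\beta m\le2$. By \eqref{Gsmall}, $\|\xi\|\to0$.
\end{proof}

\subsection{A Virasoro vector in the subalgebra}

For a suitable current the estimate becomes an exact statement.

\begin{lemma}\label{exact}
Let $U\subset V$ be an extension such that $\|F(K_{-1}K)\|\le\frac14\|K\|^2$ for all Hermitian currents $K\in FV$. Let $J\in FV$ be a Hermitian current of norm one with $J_0=0$ on $V_{\le2}$. Then $T=\frac12J_{-1}J$ belongs to $U$.
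\end{lemma}

\begin{proof}
Let $\mathcal W\subset\mathcal Q$ consist of the vectors $J_{-1}K=K_{-1}J$, where $K\in FV$ is a Hermitian current. We have $\|J_{-1}K\|\ge\|K\|$, and polarization gives $\|F(J_{-1}K)\|\le\frac14\|K\|$. So $\|Fw\|\le\frac14\|w\|$ on $\mathcal W$.

Let $\Pi$ be the orthogonal projection of $\mathcal Q$ onto $\mathcal W$. On $\mathcal W$ the operator $\Pi E$ is within $1/16$ of the identity. As $\|T\|^2=1/2$, there is $w\in\mathcal W$ with $\Pi Ew=T$ and $\|w\|\le1$. Then
\[
Ew=T+r,\qquad r=-(1-\Pi)Fw,\qquad\|r\|\le1/4 .
\]

The vector $r$ is orthogonal to $J_{-1}FV_1$ by construction. It is also orthogonal to $J_{-1}U_1$. Indeed $Ew$ is orthogonal to this space by \eqref{block}, and $T$ is because $J\perp U_1$. Hence $J_1r=0$. Next, $J_2r=0$ because $r$ is quasi-primary, and $J_0r=0$ by hypothesis. So $r$ lies in the commutant of $J$, and
\[
\tfrac12(T+r)_{(1)}(T+r)=T+\tfrac12r_{(1)}r\ \in U .
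\]
The vector $\frac12r_{(1)}r$ lies again in $\mathcal Q$ and in the commutant of $J$. By Lemma \ref{griess} its norm is at most $\|r\|/2$. Iterating, we get vectors of $U_2$ which converge to $T$.
\end{proof}

\subsection{An automorphism of order two}

\begin{lemma}\label{auto}
Let $U\subset V$ be a two-sector extension. Let $J\in\Gamma\cap P$ satisfy $0<\|J\|^2\le1/6$, and suppose that $V^{x(J)}$ and $V^{-x(J)}$ are irreducible and isomorphic as $U$-modules. Then $J_{-1}J\notin U$.
\end{lemma}

\begin{proof}
Suppose that $T=J_{-1}J/(2\|J\|^2)\in U$. Realize the two modules on the space $V$, with vertex operators $Y^+$ and $Y^-$. Thus $Y^\pm(J,z)=Y(J,z)\pm\|J\|^2z^{-1}$. Let $\Phi$ be a $U$-isomorphism from the first module to the second. By Lemma \ref{flow}(1) we can normalize it by $\Phi\Omega=\Omega$.

Let $\mathcal F$ be the Fock space generated from $\Omega$ by the modes of $J$. Under $Y^+(T,z)$ it is a Virasoro module of central charge $1$, whose lowest weight $\frac12\|J\|^2$ lies in $(0,1/4)$. The Verma module with these parameters is irreducible \cite{KR} and has the same character as $\mathcal F$. So $\Omega$ generates $\mathcal F$ under the Virasoro algebra.

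The involution of $\mathcal F$ given by $J_k\mapsto-J_k$ fixes $\Omega$. It carries $Y^+(J,z)$ to $-Y^-(J,z)$, and hence $Y^+(T,z)$ to $Y^-(T,z)$. It therefore agrees with $\Phi$ on $\mathcal F$. Consequently the intertwining operator of $U$-modules
\[
\mathcal Y(a,z)=Y^-(a,z)\Phi+\Phi Y^+(a,z)\qquad(a\in P)
\]
satisfies $\mathcal Y(J,z)\Omega=0$. By {\bf C} it vanishes identically.

Put $\sigma=E-F$. We have shown that $\Phi Y^+(a,z)\Phi^{-1}=Y^-(\sigma a,z)$ for all $a\in V$. Both $Y^+$ and $Y^-$ are faithful module structures, so $\sigma$ is an automorphism of $V$. Then $U=V^\sigma$, and $d_U(V)=2$ by quantum Galois theory \cite{DJX0}. This contradicts $d>1$.
\end{proof}

\section{Obstructions to reconstruction}\label{s:proofs}

\subsection{A theorem of Jordan type}

\begin{theorem}\label{two}
For every $c$ there is $N(c)$ such that $[D:H]\le N(c)$ for every two-sector extension of central charge at most $c$.
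\end{theorem}

\begin{proof}
We first reduce to the case where $D$ has a Lagrangian subgroup. The metric group $D$ is Witt equivalent to an anisotropic one, and the latter has at most three generators \cite[Appendix~A]{DGNO}. By \cite[Cor.~1.10.2]{Ni}, its negative is the discriminant form of an even positive definite lattice of rank at most $11$. Tensor $U$ and $V$ with the theory of this lattice. The result is a two-sector extension with the same index $[D:H]$, and it has a Lagrangian subgroup. So, after increasing $c$ by $11$, we may assume that $D$ has one.

Take $\beta$ and $\eta$ from Proposition \ref{thermal}, and put $s=2\pi/\beta$. Fix $0<\delta\le1/20$ with $\delta\sqrt{\pi s}\le\eta/2$, and an integer $m\ge2/\eta$. Take $\kappa$ from Proposition \ref{many}. We will derive a contradiction from $[D:H]\ge4m^2/\kappa^2$.

We have $|\Sigma_\delta|\ge\kappa|D|^{1/2}$. By Lemma \ref{cosets}(1), there are $m$ elements $x_i=x(J_i)$, with $\|J_i\|\le\delta$, in distinct cosets of $H$. Lemma \ref{cosets}(2) gives $\nu_s(H)\le\eta$. By Lemma \ref{share}, $p=\chi_U(i/s)/\chi_V(i/s)$ is at least $1/2-\eta$.

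Spectral flow by an element of $\Gamma\cap U$ preserves the decomposition $V=U\oplus P$ over $U$, so it gives an element of $H$. Hence $J_1-J_2\notin U$, and $P$ contains a nonzero Hermitian current. Proposition \ref{thermal} now shows that $p\le2/3$, and that
\begin{equation}\label{quarter}
\|F(K_{-1}K)\|\le\tfrac14\|K\|^2\quad\text{for all Hermitian currents }K\in P .
\end{equation}

If the $x_i$ were in distinct cosets of $H^+$, then Lemmas \ref{cosets}(2) and \ref{share} would give $p\ge1-\eta>2/3$. So some difference $x=x_i-x_j$ lies in $H^+\setminus H$. Write $x=x(J)$ with $\|J\|\le2\delta$. There is $x'\ne x$ with $(x,x')\in R$. The $U$-module $V^x$ is irreducible and has the same dimension as $V^{x'}$, so the two are isomorphic over $U$.

In particular they have the same weight multiplicities. By Lemma \ref{flow}, $x'=x(J')$ with $J'\in\Gamma$ and $\|J'\|=\|J\|$. The action of $U_1$ on the lowest weight vectors shows that $\lan J,K\ran=\lan J',K\ran$ for all $K\in U_1$. So $I=J-J'$ is a nonzero element of $\Gamma\cap P$, and $\|I\|\le4\delta\le1/5$.

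Let $y=x(I)$. Then $(y,-y)=(x,x')-(x',x)\in R$. The weights of $V^{2y}$ are congruent to $2\|I\|^2\in(0,1)$. So $y\ne-y$ and $\Hom_U(V^{2y},V)=0$. The latter excludes $(y,y)\in R$, since that would give $(2y,0)\in R$. Thus $V^y$ and $V^{-y}$ are irreducible and isomorphic over $U$, and Lemma \ref{auto} gives $I_{-1}I\notin U$.

On the other hand, $I_0=0$ on $V_{\le2}$ by Lemma \ref{flow}(1). So \eqref{quarter} and Lemma \ref{exact} give $I_{-1}I\in U$. This is the contradiction.
\end{proof}

\subsection{Near-group and Haagerup--Izumi categories}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Rep U\simeq Z(\C)$. By {\bf B}, the canonical Lagrangian algebra of $Z(\C)$ is a holomorphic extension $B$ of $U$. We use the following standard facts (cf.\ \cite[Section~4]{DMNO} and \cite{Bi1}). The algebra $\End_U(B)$ is the complexified fusion algebra $\mathcal K$ of $\C$, and $G\subset\mathcal K$ acts by automorphisms of $B$. The fixed point algebra $V=B^G$ is the \'etale subalgebra corresponding to $\Vect_G^\omega\subset\C$. It satisfies
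\[
\Rep V\simeq Z(\Vect_G^\omega),\qquad d_U(V)=\operatorname{FPdim}\C/|G| .
\]

So $V$ is pointed. The isotypic decomposition $B=\bigoplus_{\psi\in\hat G}V^\psi$ identifies $\hat G$ with a Lagrangian subgroup of $D$, and $D/\hat G\cong G$.

Let $e_\psi\in\mathbb C[G]$ be the idempotent with range $V^\psi$. Then $\End_U(V^\psi)=e_\psi\mathcal Ke_\psi$ is spanned by $e_\psi$ and $e_\psi\rho e_\psi$. The second element is a combination of the objects in $G\rho G$. It is nonzero exactly when $\psi(g)\psi(h)=1$ for all pairs with $g\rho h\cong\rho$, that is, when $\psi$ is trivial on $G_\rho$.

For $\psi=1$ this gives $\dim\End_U(V)=2$. Since $d_U(V)>2$, the extension $U\subset V$ is a two-sector extension. For general $\psi$ it shows that $H\cap\hat G$ is the annihilator of $G_\rho$. By Theorem \ref{two},
\[
|G_\rho|=[\hat G:H\cap\hat G]\le[D:H]\le N(c).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
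In the near-group case $\operatorname{FPdim}\C=2|G|+m\,d(\rho)>2|G|$ and $G_\rho=G$. So $|G|\le N(c)$.

In the Haagerup--Izumi case $d(\rho)>1$, so again $\operatorname{FPdim}\C>2|G|$. Here $G_\rho$ is the group $G^2$ of squares, so $|G^2|\le N(c)$. To bound $|G|$, apply Proposition \ref{many} to $V=B^G$, with $\Lambda=\hat G$ and $\delta=1/20$. Suppose that $\|J\|,\|J'\|\le\delta$, and that the images of $x(J)$ and $x(J')$ in $D/\Lambda\cong G$ have the same square. Then $x(2J-2J')\in\Lambda$. So $2\|J-J'\|^2\in\Z$, and $J=J'$. Therefore $\kappa|G|\le|G^2|\le N(c)$.

Finally, each fusion ring has only finitely many categorifications, by Ocneanu rigidity \cite{ENO}.
\end{proof}

The hypothesis $\operatorname{FPdim}\C>2|G|$ cannot be dropped. For every $n$, a cyclic group $G$ of order $n$ in a maximal torus acts on the $E_8$ lattice theory, and a lift of $-1$ extends it to a dihedral group. This realizes a quadratic category of dimension $2|G|$, with $|G_\rho|\ge n/2$, at central charge $8$.

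Two questions remain. The first is how fast the least central charge grows with $|G|$. The second is whether a theorem of Jordan type holds for all fusion categories realized with bounded central charge. Our argument needs a large group of invertible objects, and it says nothing about categories which have none.

\begin{thebibliography}{99}
\small
\bibitem{Ar} C.~Arhancet, \emph{Haagerup symmetries of the $E_8$ theory and conformal nets at central charge eight}, arXiv:2611.03560.
\bibitem{BDM} K.~Barron, C.~Dong, G.~Mason, \emph{Twisted sectors for tensor product vertex operator algebras associated to permutation groups}, Comm. Math. Phys. 227 (2002).
\bibitem{Bi1} M.~Bischoff, \emph{Generalized orbifold construction for conformal nets}, arXiv:1608.00253.
\bibitem{Bi2} M.~Bischoff, \emph{Conformal net realizability of Tambara--Yamagami categories and generalized metaplectic modular categories}, arXiv:1803.04949.
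\bibitem{CGGH} S.~Carpi, T.~Gaudio, L.~Giorgetti, R.~Hillier, \emph{Haploid algebras in $C^*$-tensor categories and the Schellekens list}, Comm. Math. Phys. 402 (2023).
\bibitem{CKLW} S.~Carpi, Y.~Kawahigashi, R.~Longo, M.~Weiner, \emph{From vertex operator algebras to conformal nets and back}, Mem. Amer. Math. Soc. 254 (2018).
\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych, V.~Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013).
\bibitem{DJX0} C.~Dong, X.~Jiao, F.~Xu, \emph{Quantum dimensions and quantum Galois theory}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{DJX} C.~Dong, X.~Jiao, F.~Xu, \emph{On the Haagerup vertex operator algebras}, arXiv:2611.04778.
\bibitem{DL} C.~Dong, J.~Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Birkh\"auser, 1993.
\bibitem{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych, V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. 16 (2010).
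\bibitem{ENO} P.~Etingof, D.~Nikshych, V.~Ostrik, \emph{On fusion categories}, Ann. of Math. 162 (2005).
\bibitem{EG1} D.~E.~Evans, T.~Gannon, \emph{The exoticness and realisability of twisted Haagerup--Izumi modular data}, Comm. Math. Phys. 307 (2011).
\bibitem{EG2} D.~E.~Evans, T.~Gannon, \emph{Reconstruction and local extensions for twisted group doubles, and permutation orbifolds}, arXiv:1804.11145.
\bibitem{ER} D.~E.~Evans, A.~Riesen, \emph{Vertex operator algebra realizations of untwisted Haagerup--Izumi centers}, arXiv:2610.32928.
\bibitem{FQS} D.~Friedan, Z.~Qiu, S.~Shenker, \emph{Details of the non-unitarity proof for highest weight representations of the Virasoro algebra}, Comm. Math. Phys. 107 (1986).
\bibitem{Gui} B.~Gui, \emph{Q-systems and extensions of completely unitary vertex operator algebras}, Int. Math. Res. Not. (2022).
\bibitem{Hu1} T.-C.~Huang, \emph{Haagerup conformal field theory at central charge eight}, arXiv:2610.14441.
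\bibitem{Hu2} T.-C.~Huang, \emph{Cyclic Haagerup--Izumi fusion categories at every odd order}, arXiv:2609.15986.
\bibitem{YZH} Y.-Z.~Huang, \emph{Rigidity and modularity of vertex tensor categories}, Commun. Contemp. Math. 10 (2008).
\bibitem{HKL} Y.-Z.~Huang, A.~Kirillov, J.~Lepowsky, \emph{Braided tensor categories and extensions of vertex operator algebras}, Comm. Math. Phys. 337 (2015).
\bibitem{KR} V.~Kac, A.~Raina, \emph{Bombay lectures on highest weight representations of infinite dimensional Lie algebras}, World Scientific, 1987.
\bibitem{Li} H.~Li, \emph{The physics superselection principle in vertex operator algebra theory}, J. Algebra 196 (1997).
\bibitem{Mc} R.~McRae, \emph{Twisted modules and $G$-equivariantization in logarithmic conformal field theory}, Comm. Math. Phys. 383 (2021).
\bibitem{Mi} M.~Miyamoto, \emph{Griess algebras and conformal vectors in vertex operator algebras}, J. Algebra 179 (1996).
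\bibitem{Ni} V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem{OA} OpenAI, \emph{Strongly rational unitary vertex operator algebras and conformal nets}, preprint (2026), github.com/openai/math.
\bibitem{SWY} A.~Schopieray, Y.~Wang, Z.~Yu, \emph{Stretched near-groups}, arXiv:2611.11240.
\bibitem{Xu} F.~Xu, \emph{Examples of subfactors from conformal field theory}, Comm. Math. Phys. 357 (2018).
\bibitem{Zhu} Y.~Zhu, \emph{Modular invariance of characters of vertex operator algebras}, J. Amer. Math. Soc. 9 (1996).
\end{thebibliography}

\end{document}
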